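# Optimal embeddings in MDS codes, Latin hypercubes and Steiner systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every code of fixed length and minimum distance $D$ over an alphabet of size $v$ embeds in an MDS code of the same length and distance over every alphabet of size at least $(D+o(1))v$. The constant $D$ is best possible for all nontrivial parameters. In particular, Evans' constant $2$ for Latin squares is correct for Latin hypercubes of every dimension. We prove the corresponding theorem for all partial Steiner systems. For large orders we also find the exact thresholds for embedding partial orthogonal Latin squares, partial Steiner 2-designs of any block size, and Steiner quadruple systems.

## 1. Introduction

Fix integers $k>r\ge2$ and put $D=k-r+1$. We treat two settings together.

* In the **Steiner setting** of order $n$ there are $n$ points, and every set of points is *legal*.
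* In the **partite setting** of order $n$ there are $k$ parts of $n$ points each. A set is *legal* if it meets each part at most once.

A *block* is a legal $k$-set. A *partial design* is a family of blocks covering each legal $r$-set at most once. It is a *design* if it covers each exactly once. A partial design *embeds* in any design that contains it, on a possibly larger point set.

In the Steiner setting, designs are the Steiner systems $S(r,k,n)$. We call $n$ *admissible* if $\binom{k-i}{r-i}$ divides $\binom{n-i}{r-i}$ for $0\le i<r$.

In the partite setting every order is admissible. Partial designs are the codes of length $k$ and distance at least $D$, and designs are the MDS codes of distance $D$. The case $k=r+1$ gives $r$-dimensional Latin hypercubes. The case $r=2$ gives sets of $k-2$ mutually orthogonal Latin squares (MOLS). As usual, orthogonal partial squares have the same filled cells.

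The embedding problem asks how large $n$ must be for every partial design of order $v$ to embed in a design of order $n$.

### Previous results

For $(r,k)=(2,3)$ the answer is known. Evans [12] proved that $n\ge2v$ suffices for Latin squares. Bryant and Horsley [2] proved Lindner's conjecture that every admissible $n\ge2v+1$ suffices for Steiner triple systems. To our knowledge, even the leading constant was unknown for every other pair $(r,k)$.

In the partite setting, Cruse [3] and Lindner [21] found finite embeddings for Latin hypercubes and MOLS, respectively. Donovan and Yazıcı [6] gave a polynomial bound for pairs of orthogonal squares; see also the survey [5]. Potapov [23] embedded every code in an MDS code of exponential order, with a polynomial bound for Latin hypercubes. Keevash's partite decomposition theorem [19] implies a bound $C(k)v$ with a very large constant. For MOLS, results of Barber, Kühn, Lo, Osthus and Taylor [1] and Montgomery [22] give $O(k^3)v$ for large $v$.

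In the Steiner setting, Glock, Kühn, Lo and Osthus [13] obtained $O_r(k^{2r})v$ for large $v$. The minimum degree theorem of Henderson and Postle [17], which uses [4], improves this to $k^{r-1+o(1)}v$, for fixed $r$ and large $k$. A construction in [13] shows that minimum degree theorems cannot give a constant of smaller order than $k^{r-1}/\log k$.

More is known when the given design is complete and $r=2$. Exact results cover small block sizes, for example [7, 16, 24]. Dukes, Lamken and Ling [9] showed that every large admissible $n\ge(k-1+\varepsilon)v$ suffices for Steiner 2-designs. Linear bounds for MOLS appear in [8, 10]. For Steiner quadruple systems, where $n\ge2v$ is necessary, Granville and Hartman [14] showed that admissible $n\ge12.54v$ suffices for large $v$.

### New results

**Theorem 1.** There are $\alpha>0$ and $n_0$, depending only on $k$, such that the following holds in both settings. Every partial design of order $v$ embeds in a design of every admissible order $n\ge n_0$ with
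$$n\ge Dv+n^{1-\alpha}.$$

For $r=2$ we remove the error term. For large orders, this extends the theorems of Evans and of Bryant and Horsley to all block sizes.

**Theorem 2.** Let $k\ge3$ and $n\ge n_0(k)$.

1. If $n\ge(k-1)v$, then any $k-2$ mutually orthogonal partial Latin squares of order $v$ embed in $k-2$ MOLS of order $n$.
2. If $n\ge(k-1)v+1$ is admissible, then every partial $S(2,k,v)$ embeds in an $S(2,k,n)$.

We also settle the subsystem problem for Steiner quadruple systems, apart from finitely many cases.

**Theorem 3.** If $n\equiv2,4\pmod 6$ is sufficiently large and $n\ge2v$, then every $S(3,4,v)$ embeds in an $S(3,4,n)$.

The next proposition shows that the constant in Theorem 1 and the inequalities in Theorems 2 and 3 are best possible. It also shows that the error term in Theorem 1 cannot always be deleted. Part (a) is the standard counting bound.

**Proposition 4.**

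(a) If a design of order $v\ge r$ embeds in one of order $n>v$, then $n\ge Dv$ in the partite setting, and $n\ge D(v-r+2)+r-1$ in the Steiner setting.

(b) For every large admissible $v$, some partial design of order $v$ has no embedding of any order less than $Dv-O_k(1)$.

(c) In the partite setting with $r=3$, a design of order $v$ has no embedding of order $Dv$ if $Dv$ is odd.

The proof of Theorem 1 rests on an explicit fractional embedding of an arbitrary partial design, whose weights are nonnegative whenever $n\ge Dv$ (Section 4). We round it using the reserve-and-nibble scheme familiar from [13, 17, 18], with Keevash's decomposition theorems as the last step (Section 5). At the exact threshold some of the weights can vanish, and further constructions are needed (Sections 6 and 7). The constant $n_0$ is very large, and we do not determine the best error term for $r\ge3$.

## 2. Notation and tools

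Put $t=k-r=D-1$ and $Q=\binom kr$. Implicit constants depend only on $k$, and $n$ is sufficiently large.

A *graph* is a set of legal $r$-sets, called edges. A *clique* of a graph is a block all of whose $r$-subsets are edges. A *decomposition* is a family of cliques covering every edge exactly once. Given weights on blocks, the *load* of an $r$-set is the total weight of the blocks containing it.

A graph is *divisible* if the following holds for every legal set $S$ with $|S|<r$.

* In the Steiner setting, $\binom{k-|S|}{r-|S|}$ divides the number of edges containing $S$.
* In the partite setting, the number of edges that contain $S$ and lie in $r$ specified parts is the same for every choice of $r$ parts including those met by $S$.

Deleting the edges of a clique preserves divisibility.

Inside the point set of order $n$, fix a point set $X$ of order $v$, with complement $Y$. In the partite setting their parts are $X_i$ and $Y_i$. Points of $X$ are *old* and points of $Y$ are *new*. The *trace* of a set is its intersection with $X$. Put
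$$u=n-v,\qquad \rho=v/u,\qquad N=\begin{cases}\binom ut&\text{(Steiner)},\\ u^t&\text{(partite)}.\end{cases}$$

Let $H$ be the graph of all legal $r$-sets not contained in $X$. A *host* is a graph $G=H\cup L$, where $L$ is any graph on $X$. If $n$ is admissible, the legal $r$-sets left uncovered by a partial design on $X$ form a divisible host. Decomposing this host gives an embedding.

We prove Theorems 1 and 2 in a stronger form: **every divisible host satisfying the stated inequality has a decomposition.** Taking $L=\emptyset$, Theorem 2 thus also settles the existence, for large orders, of MOLS and Steiner 2-designs with one hole.

Besides the inequalities of Chernoff and McDiarmid and König's edge-colouring theorem, we use three known results. In the first two, $K=K(k)$ is a sufficiently large constant.

**Theorem A** (Keevash [18, Theorem 1.10], [19, Theorem 7.6]). Let $n^{-1/K}\le\omega\le1/K$, and let $F$ be a divisible graph of order $n$ in either setting. Suppose that:

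1. the cliques of $F$ have weights in $[\omega n^{-t},\omega^{-1}n^{-t}]$ giving every edge load $1\pm\omega^K$;
2. for every set $A$ of at most $K$ points, there are at least $\omega n$ points $y\notin A$ (in each part, in the partite setting) such that $F$ contains every legal $r$-set $e$ with $y\in e\subseteq A\cup\{y\}$.

Then $F$ has a decomposition.

Condition 2, applied one point at a time, gives Keevash's extendability hypothesis with $\omega$ replaced by a bounded power of $\omega$. The constant $K$ absorbs this change.

For the next theorem, let $P_1,\dots,P_a$ partition $[k]$, and let $U_1,\dots,U_a$ be disjoint sets with sizes in $[n/(2k),n]$. The *index* $\operatorname{ind}(S)$ of a subset of $[k]$, or of $\bigcup U_j$, is its vector of intersection sizes with these classes. Write $\mathbf e_j$ for the $j$th unit vector.

**Theorem B** (Keevash [19, Theorem 7.8]; see also [20, Section 3]). There is $c=c(k)>0$ such that the following holds. Let $d_{\mathbf i}\in[1/k,1]$ when $\mathbf i$ is the index of an $r$-subset of $[k]$, and let $d_{\mathbf i}=0$ otherwise. Let $F$ be an $r$-uniform hypergraph on $\bigcup U_j$ with the following properties.

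1. *Typicality.* For every $j$ and all distinct $(r-1)$-sets $f_1,\dots,f_s$ with $s\le K$, the number of $y\in U_j$ with all $f_i\cup\{y\}\in F$ is $(1\pm c)|U_j|\prod_i d_{\operatorname{ind}(f_i)+\mathbf e_j}$.
2. *Divisibility.* Let $S\subseteq\bigcup U_j$ and $S'\subseteq[k]$ have the same index. Then the vector counting, by index, the edges of $F$ containing $S$ is an integer multiple of the vector counting, by index, the $r$-subsets of $[k]$ containing $S'$.

Then $F$ decomposes into cliques having $|P_j|$ points in each $U_j$.

For $a=1$ and $a=k$, condition 2 is divisibility in the Steiner and partite settings, respectively.

**Theorem C** (Ehard, Glock and Joos [11, Theorem 1.2], with $\delta=1/2$). Let $\varepsilon=1/(100Q^2)$ and let $\Delta$ be large. Let $\mathcal A$ be a $Q$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges. Take at most $\exp(\Delta^{\varepsilon^2})$ nonnegative functions $\phi$ on its edges, each with total $\phi(\mathcal A)\ge\Delta^{3/2}\max\phi$. Then $\mathcal A$ has a matching $\mathcal M$ with $\phi(\mathcal M)=(1\pm\Delta^{-\varepsilon})\phi(\mathcal A)/\Delta$ for all these $\phi$.

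## 3. Proof of Proposition 4

(a) An embedding gives a decomposition of $H$. We show that any decomposition of $H$ forces the bound. Fix a legal set $f$ consisting of $r-2$ old points and one new point. Each block through $f$ contains at most one further old point. In the partite setting there are $n$ such blocks, and they cover $Dv$ further old points. In the Steiner setting there are $(n-r+1)/D$ such blocks, and they cover $v-r+2$ further old points.

(b) The admissible orders contain an infinite arithmetic progression, and $D\ge2$. We can therefore fix admissible $n'>v'\ge r$ violating (a). Let $L$ be the graph $H$ for these two orders. It is divisible, has bounded size, and has no decomposition.

For large admissible $v$, Theorem B decomposes the complement of $L$ in the complete graph of order $v$. The resulting partial design has no embedding of order $v$. In an embedding of order $n>v$, at most $|L|$ blocks through $f$ contain more than one further old point. The count in (a) then gives $n\ge Dv-O(1)$.

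(c) If $n=Dv$, equality in the count in (a) shows that no block has exactly one old point. Hence every block through a given legal pair of new points has zero or two old points. These blocks partition the $Dv$ old points in the other $D$ parts, so $Dv$ is even. ∎

## 4. The fractional embedding

Let $G=H\cup L$ be a divisible host with $n/(2D)\le v\le n/D$. Then $\rho t\le1$.

For a legal set $T\subseteq X$ with $|T|\le r$, let $\lambda(T)$ be the proportion of legal $r$-subsets of $X$ containing $T$ that belong to $L$. On $r$-sets, $\lambda$ is the indicator of $L$.

In the partite setting $G$ and $H$ are both divisible, so $L$ is divisible. Thus $\lambda(T)$ is unchanged if we count only $r$-sets in $r$ specified parts that include those met by $T$.

Double counting now gives an **averaging property**. The mean of $\lambda(T)$ over legal sets $T$ with $S\subseteq T\subseteq X$, of a given size at most $r$, equals $\lambda(S)$. In the partite setting this remains true if we specify the parts met by $T$.

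Define $\beta_m=0$ for $m<0$, and
$$\sum_{m\ge0}\beta_mz^m=\frac1{(1-z)(1+\rho z)^t}.$$
Multiplying by $(1+\rho z)^t$ gives
$$\sum_{j=0}^t\binom tj\rho^j\beta_{m-j}=\mathbf 1_{m\ge0}.\tag{1}$$

For $m\ge0$ we have $\beta_m=\sum_{j=0}^m(-1)^j\binom{t+j-1}{j}\rho^j$. The ratio of the absolute values of consecutive terms is $\rho(t+j)/(j+1)\le\rho t\le1$. The alternating sum therefore satisfies
$$1-\rho t\le\beta_m\le1\qquad(m\ge0).\tag{2}$$

Give weight zero to blocks with more than $r$ old points. If a block $B$ has trace $T$ of size $r-m$, where $m\ge0$, put
$$w(B)=\frac{\lambda(T)\beta_m+(1-\lambda(T))\beta_{m-1}}{N}.\tag{3}$$

**Lemma 5.** The weighting $w$ is supported on cliques of $G$, satisfies $0\le w\le1/N$, and gives every edge of $G$ load $1+O(1/n)$. Moreover, $w(B)\ge(1-\rho t)/N$ whenever $B$ has fewer than $r$ old points.

*Proof.* Blocks with $m\ge1$ are cliques of $H$. For $m=0$, the weight is $1/N$ if $T\in L$ and zero otherwise. This proves the assertion about the support, and the bounds follow from (2).

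Let $e\in G$ have trace $S$ of size $r-m$. In both settings, the number of blocks containing $e$ and exactly $j$ further old points is
$$\left(\binom tj\rho^j+O(1/n)\right)N.$$
For $j>m$ these blocks have weight zero. For $j\le m$, the mean of $\lambda$ over their traces is $\lambda(S)$, by the averaging property. By (1), the load of $e$ is
$$\lambda(S)+(1-\lambda(S))\mathbf 1_{m\ge1}+O(1/n).$$
If $m=0$, then $e=S\in L$ and $\lambda(S)=1$. So the load is $1+O(1/n)$ in every case. ∎

## 5. Rounding, and the proof of Theorem 1

**Lemma 6.** There is $\alpha=\alpha(k)>0$ such that the following holds, with $p=n^{-\alpha}$. Let $G$ be a divisible host with $v\le n/2$. Suppose its cliques have nonnegative weights $w(B)=O(1/N)$ giving every edge load $1+O(1/n)$. Suppose also that $w(B)\ge p/N$ whenever $B$ has fewer than $r$ old points. Then $G$ has a decomposition.

*Proof.* Note that $N=\Theta(n^t)$. Put $\omega=p^{K^r+Q+1}$. We take $\alpha$ sufficiently small throughout.

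**A random reserve.** Let $w_0$ give weight $p/N$ to every block with fewer than $r$ old points, and zero to all other blocks. Let $\pi_e$ be its load on $e$. Then $\pi_e=\Theta(p)$ for $e\in H$, and $\pi_e=0$ for $e\in L$.

Form $R\subseteq H$ by including each edge $e$ independently with probability $\pi_e$. Put $\pi'_e=\pi_e$ on $H$ and $\pi'_e=p$ on $L$. For a clique $B$ of $G$, define
$$w_1(B)=\frac{w(B)-w_0(B)}{\prod_{f\subseteq B}(1-\pi_f)},\qquad w_2(B)=\frac{p/N}{\prod_{f\subseteq B}\pi'_f},$$
where the products run over $r$-subsets. Then $0\le w_1=O(n^{-t})$ and $p/N\le w_2=O(p^{-Q}n^{-t})$.

With probability $1-o(1)$, the following all hold.

* (R1) For every $e\in G$, the cliques through $e$ whose other edges all avoid $R$ have total $w_1$-weight $1+O(n^{-1/3})$.
* (R2) For every $e\in G$, the cliques through $e$ whose other edges all lie in $R$ have total $w_2$-weight $1+O(n^{-1/3})$.
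* (R3) The graph $R$ satisfies condition 2 of Theorem A.

To see this, note that the expectation in (R1) is $(1-\pi_e+O(1/n))/(1-\pi_e)$. The expectation in (R2) is exactly $1$. For $e\in H$ this follows from the definition of $\pi_e$. For $e\in L$ it holds because exactly $N$ blocks have trace $e$.

For each $j\ge1$ there are $O(n^j)$ edges $f$ with $|f\setminus e|=j$. Changing whether such an $f$ lies in $R$ changes either sum by $O(p^{-Q}n^{-j})$. The squares of these bounds sum to $O(p^{-2Q}/n)$. By McDiarmid's inequality, a deviation of $n^{-1/3}$ has probability $\exp(-\Omega(p^{2Q}n^{1/3}))$. A union bound gives (R1) and (R2).

In (R3), the new points $y\notin A$ qualify independently, each with probability $\Omega(p^{K^r})$. Chernoff's inequality and a union bound apply. Fix $R$ satisfying (R1)–(R3).

**Covering almost all of $G\setminus R$.** Keep each clique $B$ of $G\setminus R$ independently with probability $n^{1/2}w_1(B)$. The kept cliques form a $Q$-uniform hypergraph $\mathcal A$ whose vertices are the edges of $G\setminus R$. Its expected codegrees are $O(n^{-1/2})$. By (R1) and Chernoff's inequality, we may assume that its degrees are $(1\pm n^{-1/5})n^{1/2}$ and its codegrees are at most $n^{1/8}$.

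Put $\Delta=(1+n^{-1/5})n^{1/2}$. For each $(r-1)$-set $f$ of degree $d(f)\ge n^{0.9}$ in $G\setminus R$, let $\phi_f(B)$ count the edges of $B$ containing $f$. Then $\max\phi_f\le D$ and $\phi_f(\mathcal A)=(1+O(n^{-1/5}))\Delta d(f)$.

Apply Theorem C to these functions. We obtain edge-disjoint cliques covering all of $G\setminus R$ except a graph $E$ in which every $(r-1)$-set has degree at most $n^{1-\gamma}$. Here $\gamma=\gamma(k)>0$ does not depend on $\alpha$.

**Finishing.** The remaining graph $F=R\cup E$ is divisible. By (R3) it satisfies condition 2 of Theorem A. Weight its cliques by $w_2$. These weights lie in $[\omega n^{-t},\omega^{-1}n^{-t}]$.

Fix $e\in F$. For $j\ge1$, there are $O(n^{j-\gamma})$ edges $f\in E$ with $|f\setminus e|=j$. Hence only $O(n^{t-\gamma})$ blocks contain both $e$ and another edge of $E$. By (R2), the load of $e$ is
$$1+O(n^{-1/3}+p^{-Q}n^{-\gamma}).$$
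For small enough $\alpha$, this is $1\pm\omega^K$, and $\omega\ge n^{-1/K}$. Theorem A decomposes $F$. ∎

**Proof of Theorem 1.** Let $G$ be a divisible host with $n\ge Dv+n^{1-\alpha}$. If $v<n/(2D)$, enlarge $X$ to order $\lceil n/(2D)\rceil$. The same graph $G$ is still a host, and the inequality still holds. Now
$$1-\rho t=\frac{n-Dv}{u}\ge n^{-\alpha}.$$
Apply Lemmas 5 and 6. ∎

## 6. Proof of Theorem 2

Here $r=2$ and $t=k-2$. Let $G=H\cup L$ be a divisible host satisfying the relevant inequality. Put
$$\sigma=n-(k-1)v\quad\text{(partite)},\qquad \sigma=\frac{n-1}{k-1}-v\quad\text{(Steiner)}.$$
This is a nonnegative integer; in the Steiner setting, use divisibility at a new point. By the host form of Theorem 1 we may assume $\sigma\le n^{1-\alpha}$. Then $u\ge n/2$ and $\rho=1/t-o(1)$.

Choose a small constant $\theta=\theta(k)>0$, and put $\eta=\theta^4$. Implicit constants in this section do not depend on $\theta$. We split into two cases according to the density $\lambda(\emptyset)$ of $L$.

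### 6.1. The case $\lambda(\emptyset)\ge\eta$

We have $\beta_0=1$, $\beta_1\ge0$ and $\beta_2\ge\binom{t+1}2\rho^2\ge1/3$. So the weighting (3) satisfies
$$Nw(B)\ge\begin{cases}1&\text{if the trace of }B\text{ is an edge of }L,\\ 1-\lambda(\{x\})&\text{if the trace is }\{x\},\\ \eta/3&\text{if the trace is empty.}\end{cases}$$
The only obstacle to applying Lemma 6 comes from points $x$ with $\lambda(\{x\})$ close to $1$. We remove it using triangles of $L$.

Let $\mu_S$ be the uniform probability measure on blocks with trace $S$. For a triangle $T$ of $L$, put
$$\nu_T=\sum_{S\subseteq T}(-1)^{3-|S|}\mu_S.$$
This is an average of the signed octahedra used for integral designs [15], and it gives load zero to every pair.

To check this, choose a uniformly random block $B\subseteq Y$ and a uniformly random injection $\varphi:T\to B$, preserving parts in the partite setting. Then $B_S=(B\setminus\varphi(S))\cup S$ has distribution $\mu_S$. Any pair $e$ misses $\{x,\varphi(x)\}$ for some $x\in T$. Toggling $x$ in $S$ then cancels the terms of $\sum_S(-1)^{|S|}\mathbf 1_{e\subseteq B_S}$.

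Let $w'=n^{-1}\sum_T\nu_T$, summed over all triangles of $L$. It is supported on cliques of $G$. If the trace $S$ of $B$ lies in $\tau(S)$ triangles, then
$$Nw'(B)=(-1)^{3-|S|}\,\Theta\big(\tau(S)n^{|S|-3}\big).$$
In particular $|w'|=O(1/N)$, and $w'\ge0$ on blocks with one or three old points.

Suppose $\lambda(\{x\})>1-\eta/4$. We claim that $\tau(\{x\})=\Omega(\eta n^2)$. In the Steiner setting, $L$ has at least $\eta\binom v2$ edges, of which at most $\eta v^2/4+v$ meet $x$ or a non-neighbour of $x$. In the partite setting, $L$ has at least $\eta v^2$ edges between any two other parts, of which at most $\eta v^2/2$ meet a non-neighbour of $x$. The claim follows.

For a small enough constant $\kappa=\kappa(k,\eta)>0$, the weighting $w+\kappa w'$ is therefore nonnegative. On all blocks with fewer than two old points it is at least a positive constant times $1/N$. It has the same loads as $w$, so Lemma 6 decomposes $G$.

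### 6.2. The case $\lambda(\emptyset)<\eta$

Now $|L|=O(\theta^4n^2)$. Call an old point *heavy* if its degree in $L$ is at least $\theta n$. The number $h$ of heavy points is at most $2|L|/(\theta n)$, so
$$h=O(\theta^3n),\qquad h^2=O(\theta^2|L|).\tag{4}$$

We remove edge-disjoint cliques in four steps. A pair is *used* if it lies in a removed clique. Let $F$ denote the current remaining graph, which is always divisible.

**Step 1: edges of $L$ with zero or two heavy ends.** These edges form a graph of maximum degree $O(\theta n)$. Put $\ell_0=\lceil8t|L|/n\rceil$. Extend these edges in turn to blocks, choosing $t$ new points one at a time. We require that no pair is used twice and that no new point lies in more than $\ell_0$ blocks.

At each choice, the first requirement excludes $O(\theta n+\ell_0)=O(\theta n)$ points. The second excludes at most $t|L|/\ell_0\le n/8$ points. Since $u\ge n/2$, a choice is always available.

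**Step 2: all remaining edges at heavy points.** Process the heavy points in turn. Each will add at most one block through any given new point. So throughout this step, every new point lies in at most $\ell_0+h$ removed blocks. Every removed block through a non-heavy old point covers an edge of $L$ at that point. Thus every point that is not heavy lies in $O(\theta n)$ used pairs.

Let $x$ be the current heavy point, and let $A$ be its neighbourhood in $F$. The set $A$ contains no heavy point. It contains all but $O(\theta n)$ of the new points that form a legal pair with $x$.

Since $u\ge tv$, the point $x$ originally had at least $t$ times as many new neighbours as old neighbours. Each block removed at $x$ so far came from Step 1, and removed one old neighbour and $t$ new neighbours. Hence $A$ has at most $|A|/(k-1)$ old points. By divisibility, we can partition $A$ into legal $(k-1)$-sets, called rows, each containing at most one old point.

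Choose such a partition with as few used pairs inside rows as possible. Suppose a row contains a used pair. That pair contains a new point $y$. Choose a new point $y'$ in another row, and in the same part as $y$ in the partite setting, such that

* $y'$ forms no used pair with a point in the row of $y$, and
* $y$ forms no used pair with a point in the row of $y'$.

These conditions exclude $O(\theta n)$ of at least $n/3$ candidates. Swapping $y$ and $y'$ reduces the number of used pairs inside rows, a contradiction.

So every row forms a clique of $F$ with $x$. Remove these cliques. At the end of this step, all of $L$ is covered and all heavy points are isolated.

**Step 3: blocks inside $Y$.** Define the *excess* of a new point $y$ to be
$$b(y)=\frac{\deg_F(y)}{k-1}-\deg_F(y,X).$$
Initially it was $\sigma$. Removing a block through $y$ with $j$ old points changes it by $j-1$. So now $b(y)=\sigma+\ell(y)$, where $\ell(y)$ counts the removed blocks through $y$ with two old points. In particular,
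$$0\le b(y)\le g:=\sigma+\ell_0+h,\qquad \sum_y b(y)=\sigma|Y|+t|L|.$$
We will remove cliques inside $Y$ so that each $y$ lies in exactly $b(y)$ of them.

By divisibility,
$$M=\frac{|F|}{\binom k2}-\sum_{x\in X}\frac{\deg_F(x)}{k-1}$$
is an integer. Since $X$ spans no edge of $F$, summing the definition of excess gives $\sum_yb(y)=kM$.

In the partite setting, put $z_j=\sum_{x\in X_j}\deg_F(x)/(k-1)$. This is the number of edges from $X_j$ to each $Y_i$ with $i\ne j$. Hence
$$\sum_{y\in Y_i}b(y)=\Big(\frac{|F|}{\binom k2}-z_i\Big)-\sum_{j\ne i}z_j=M\qquad\text{for every }i.$$

If $M=0$ there is nothing to do, so assume $M>0$. By (4), the definition of $\ell_0$ and $\sigma=o(n)$, we have $g^2=O(\theta^2M+1)$. Fix a large constant $C=C(k)$. Since $\theta$ is small, either $M>Cg^2$ or $M=O(1)$.

*Suppose $M>Cg^2$.* List each $y$ exactly $b(y)$ times consecutively, proceeding part by part in the partite setting. Write this list into an $M\times k$ array, column by column. Since $b(y)\le M$, every row is a block.

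A *conflict* is an occurrence in a row of a pair that is already used or also occurs in another row. Call two new points *linked* if they are equal, form a used pair, or lie in a common row. Each new point is linked to $O(g)$ points and lies in at most $g$ rows. So for any row there is another row containing no point linked to a point of the first.

If the first row has a conflict, swap one point of that conflict with the entry in the same column of the second row. The rows remain blocks. The conflict disappears, and no new conflict is created. Repeating this gives the required cliques.

*Suppose $M=O(1)$.* Then $\sigma=0$, $0<|L|=O(1)$, $h=0$ and $\ell_0=1$. For $e\in L$, let $Z_e$ be the set of $t$ new points in the block covering $e$. These sets are disjoint, and $b$ is the indicator of their union $Z$.

We have $|L|\ge\binom k2$. In the partite setting this holds because $L$ is divisible. In the Steiner setting, all degrees in $L$ are congruent modulo $k-1$ and some degree is zero, so every nonzero degree is at least $k-1$. It follows that $M=t|L|/k\ge t$.

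Split $Z$ into $k$ columns of size $M$, using the parts in the partite setting. Form a bipartite multigraph with one edge for each point of $Z$, joining its column to its set $Z_e$. The maximum degree is $M$, so König's theorem gives a proper edge-colouring with $M$ colours. Each colour class is a block meeting every $Z_e$ at most once. These are the required cliques.

**Step 4: blocks with exactly one old point.** Discard the heavy points, and let $X'$ be the set of remaining old points. The graph $F$ is divisible and has no edge inside $X'$. Every remaining point lies in $O(\theta n)$ used pairs. All excesses are now zero, that is,
$$\deg_F(y)=(k-1)\deg_F(y,X')\qquad(y\in Y).\tag{5}$$

*The Steiner setting.* Apply Theorem B with $(U_1,U_2)=(X',Y)$ and $(|P_1|,|P_2|)=(1,k-1)$. Typicality holds with both densities equal to $1$ and error $O(\theta)$. Old points have degrees divisible by $k-1$. By (5), the degrees of a new point into $X'$ and $Y$ form a multiple of $(1,k-2)$. Summing, the numbers of edges of the two types form an integer multiple of $(k-1,\binom{k-1}2)$. So $F$ has a decomposition.

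*The partite setting.* We split $F$ into $k$ graphs, one for each part that can contain the old point. For $y\in Y_i$ and $m\ne i$, put
$$d_m(y)=\deg_F(y,X'_m)=u/t+O(\theta n).$$
Divisibility and (5) give, for distinct $i,j$,
$$\deg_F(y,Y_j)=\sum_{m\ne i,j}d_m(y)\quad(y\in Y_i),\qquad \sum_{y\in Y_i}d_m(y)=\sum_{y\in Y_j}d_m(y)\quad(m\ne i,j).\tag{6}$$

We colour the edges between $Y_i$ and $Y_j$ with the $t$ colours $m\ne i,j$, so that each $y\in Y_i\cup Y_j$ has exactly $d_m(y)$ such edges of colour $m$.

Start with independent uniformly random colours, for all $i,j$. By Chernoff's inequality we may assume the following. Any $s\le K$ new points outside $Y_j$ have $u/t^s+O(\theta n)$ common neighbours in $Y_j$ along edges of any prescribed allowable colours.

To correct the degrees between $Y_i$ and $Y_j$, fix one of the $t$ colours, say $m_0$. For each other colour $m$, let $\xi(y)$ be $d_m(y)$ minus the present degree of $y$ in colour $m$. Then $|\xi(y)|=O(\theta n)$.

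Make $y$ a *source* if $y\in Y_i$ and $\xi(y)>0$, or if $y\in Y_j$ and $\xi(y)<0$. Make the other points with $\xi(y)\ne0$ *sinks*. Count each with multiplicity $|\xi(y)|$. By (6), we can pair the sources with the sinks.

Orient edges of colour $m_0$ from $Y_i$ to $Y_j$, and edges of colour $m$ in the opposite direction. Interchanging these two colours along a directed path from a source to a sink corrects one unit of error at each end. It changes no other degrees.

For all the source–sink pairs and all $m\ne m_0$, greedily choose edge-disjoint directed paths of length two or three in the original colouring. Use no point as an interior point more than $\sqrt\theta\,n$ times. There are $O(\theta n^2)$ paths in total. So at every stage, only $O(\sqrt\theta\,n)$ points have reached this limit, and each point meets $O(\sqrt\theta\,n)$ chosen edges. On the other hand, every point has at least $u/(2t)$ out-neighbours, and any two points on the same side are joined by at least $u/(2t^2)$ directed paths of length two. Thus the greedy choice succeeds.

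After the interchanges, all colours other than $m_0$ have the required degrees. By (6), so does $m_0$.

Let $F_m$ consist of the edges of colour $m$ and the edges at $X'_m$. It is a $k$-partite graph with classes $X'_m$ and $Y_i$ for $i\ne m$. Each of its points has equal degrees into all other classes, so condition 2 of Theorem B holds. Only $O(\sqrt\theta\,n)$ edges were recoloured at each point. Hence typicality holds with error $O(\sqrt\theta)$, with density $1$ at $X'_m$ and density $1/t$ elsewhere. Theorem B decomposes every $F_m$, and so decomposes $F$. ∎

## 7. Proof of Theorem 3

We must decompose $H$ in the Steiner setting with $(r,k)=(3,4)$. Put $s=n-2v=u-v$. By Theorem 1 we may assume $s\le n^{1-\alpha}$. Then $v$ is large and $v\equiv2,4\pmod6$. Thus $u$, $v$ and $s$ are even, and either $6\mid s$ or $3\mid u$.

**Lemma 7.** There are pairwise disjoint families $\mathcal P_x$, for $x\in X$, of triples in $Y$ such that:

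1. each $\mathcal P_x$ covers every point of $Y$ exactly $s/2$ times and every pair at most once;
2. the number of triples of $\bigcup_x\mathcal P_x$ containing any given pair is even and is $o(n)$.

*Proof.* Assume $s>0$, as otherwise empty families suffice. We give two constructions. Each uses $O(sn)$ parameter pairs $(a,b)$, and each parameter pair has three *differences*.

*Suppose $6\mid s$.* Take $Y=\mathbb Z_u$. The parameter pairs are the integers $0<a<b$ with $a+b<u/2$. Their differences are $a$, $b$ and $a+b$.

Split $X$ into couples $\{x,x'\}$, and assign $s/6$ parameter pairs to each couple. For each assigned $(a,b)$, put all translates of $\{0,a,a+b\}$ in $\mathcal P_x$, and all translates of $\{0,b,a+b\}$ in $\mathcal P_{x'}$. These two orbits are disjoint and cover the same pairs. Each covers every point three times.

*Suppose $3\mid u$.* Take $Y=\mathbb Z_q\times\{1,2,3\}$, where $q=u/3$ is even. The parameter pair $(a,b)\in\mathbb Z_q^2$ gives the partition of $Y$ into the triples
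$$\{(i,1),(i+a,2),(i+b,3)\},\qquad i\in\mathbb Z_q.$$
Its differences are $a$, $b$ and $b-a$, regarded as being of three different types. Every difference occurs an even number of times in any set of parameter pairs of the form
$$\{a,a+q/2\}\times\{b,b+q/2\},$$
and also in the set $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$.

List $X$ cyclically $s/2$ times. This list has even length. Cut it into consecutive groups of four, beginning with one group of six if necessary. Assign the six-element set to the group of six, and a four-element set of the above form to each other group, one parameter pair per point. Let $\mathcal P_x$ be the union of the partitions assigned to $x$.

In both constructions, the lemma follows provided that

* all assigned parameter pairs are distinct,
* no point of $X$ receives the same difference twice, and
* every difference is used $O(\sqrt{sn})$ times.

Choose the parameters greedily, starting with the six-element set if it is needed. Avoid the parameter pairs already chosen, the $O(s)$ differences already received by the points concerned, and all differences already used at least $\sqrt{sn}$ times. There are $O(\sqrt{sn})$ differences of the last kind. Each forbidden difference excludes $O(n)$ choices. So only $o(n^2)$ of the $\Theta(n^2)$ choices are excluded at any stage. ∎

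Remove from $H$ the blocks $\{x\}\cup T$ with $T\in\mathcal P_x$. By Lemma 7 they are edge-disjoint. Let $F$ consist of the remaining triples that meet both $X$ and $Y$. We apply Theorem B with $(U_1,U_2)=(X,Y)$ and $|P_1|=|P_2|=2$.

By Lemma 7, typicality holds with both densities equal to $1$ and error $o(1)$. For divisibility, count the triples of types $XXY$ and $XYY$ through each set $S$. Below, $x,x'$ are old points and $y,y'$ are new points.

| $S$ | Counts in one block | Counts in $F$ |
|---|---|---|
| $xx'$ | $(2,0)$ | $(u,0)$ |
| $xy$ | $(1,1)$ | $(v-1,\,u-1-s)=(v-1,\,v-1)$ |
| $yy'$ | $(0,2)$ | $(0,\ v-\text{an even number})$ |
| $x$ | $(2,1)$ | $(u(v-1),\ u(v-1)/2)$ |
| $y$ | $(1,2)$ | $(v(v-1)/2,\ v(v-1))$ |
| $\emptyset$ | $(2,2)$ | $(uv(v-1)/2,\ uv(v-1)/2)$ |

Since $u$ and $v$ are even, each vector in the last column is an integer multiple of the one beside it. Hence $F$ has a decomposition.

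What remains is the set of triples of $Y$ lying in no $\mathcal P_x$. This graph is divisible, because it was obtained from the divisible graph $H$ by deleting cliques. Every pair of $Y$ has degree $u-o(n)$ in it. Theorem B, with a single class, decomposes it. ∎
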